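\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
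\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Gradings and depth of upper cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated complex upper cluster algebra, with exchange matrix of arbitrary rank, has rational singularities if and only if it has no nontrivial non-negative grading. When such gradings exist, the fixed locus of one of them is the minimal log canonical center, and the depth of the algebra is determined at the generic point of this locus. If the singularities are rational elsewhere, the algebra is a cone over a fibration whose general fiber is birational to an abelian variety, and it is Cohen-Macaulay exactly when that fiber is a curve.
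\end{abstract}

\maketitle

\section{Introduction}

Benito, Muller, Rajchgot and Smith proved in \cite{BMRS} that locally acyclic cluster algebras are strongly $F$-regular in characteristic $p>0$ and have canonical singularities in characteristic zero. They also showed that every upper cluster algebra has a free canonical module and, in characteristic $p$, a natural Frobenius splitting. In \cite[Section 5]{BMRS} they asked what can be said without local acyclicity. The oriented triangle with $a\geq 2$ arrows on each side shows that the answer is not uniform. By \cite{MM}, its upper cluster algebra is
\begin{equation}\label{eq.triangle}
\C[x_1,x_2,x_3,M]/(x_1x_2x_3M-x_1^a-x_2^a-x_3^a),
\end{equation}
which has rational singularities for $a=2$ but not for $a\geq 3$.

Here we determine which finitely generated upper cluster algebras have rational singularities. If the $x_i$ in \eqref{eq.triangle} have degree one, then $M$ has degree $a-3$. So rationality fails precisely when this grading is non-negative. It turns out that there is never any other obstruction. All our gradings are required to make the cluster variables homogeneous.

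\vskip 6pt\noindent
{\bf Theorem \ref{thm.grading}, Corollary \ref{cor.rational}.} {\it
Let $U$ be a finitely generated upper cluster algebra over $\C$. The following are equivalent.
\begin{enumerate}
\item $U$ has rational singularities.
\item $U$ has canonical singularities.
\item The upper cluster algebra over $\F_p$ is strongly $F$-regular for all $p\gg0$.
\item $U$ has no nontrivial non-negative grading.
\end{enumerate}
If they fail, there is a non-negative grading for which $V(U_+)=\Spec U_0$ is a log canonical center contained in every other one.}
\vskip 6pt

Observe that this produces a $\C^*$-action from a hypothesis on singularities alone. The same grading governs the local cohomology of $U$.

\vskip 6pt\noindent
{\bf Theorem \ref{thm.depth}.} {\it
For this grading, put $\fp=U_+$. As $\fm$ ranges over the maximal ideals of $U$,
\[
\min_{\fm}\,\depth U_\fm=\dim U_0+\depth U_\fp .
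\]
In particular, $U$ is Cohen-Macaulay if and only if the single local ring $U_\fp$ is.}
\vskip 6pt

For $a=3$, the ring \eqref{eq.triangle} is the cone over the Hesse pencil of cubics. Our main application shows that this example is typical, and evaluates the formula above.

\vskip 6pt\noindent
{\bf Theorem \ref{thm.abelian}.} {\it
Suppose that the non-rational locus of $U$ is exactly $V(U_+)$. Then the general fiber of $\Proj U\to\Spec U_0$ is birational to an abelian variety of dimension $g\geq1$, and
\[
\min_{\fm}\,\depth U_\fm=\dim U-g+1.
\]}
\vskip 6pt

Example \ref{ex.five} is a quiver on five vertices with $g=2$. The grading is constructed from the $K_2$-class of Fock and Goncharov \cite{FG}, using a reciprocity law and Tucker's theorem on skew-symmetric matrices. The depth formula rests on the fact that Frobenius splittings are compatible with annihilators of local cohomology \cite{EH,PS}.

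\begin{remark}
Finite generation is a real hypothesis, by the examples of Speyer \cite{Spe} and of Gross, Hacking and Keel \cite{GHK}, and we do not decide when it holds. The product formula in Speyer's proof is a prototype of our reciprocity argument. For results on singularities under the assumption of enough global monomials, see \cite[Section 8]{GHKK}. When the non-rational locus is larger than $V(U_+)$, we reduce the computation of depth to $U_\fp$ but do not carry it out.
\end{remark}

\section{Preliminaries on upper cluster algebras}

\begin{notation}
We follow \cite{BFZ}, with coefficients of geometric type. Fix a seed with variables $x_1,\dots,x_m$, of which the first $n$ are mutable, and with $m\times n$ exchange matrix $\widetilde B=(b_{ik})$. Choose positive integers $d_k$ with $b_{ik}d_k=-b_{ki}d_i$ for $i,k\leq n$. Let $\Omega$ be the skew-symmetric $m\times m$ matrix with
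\[
\Omega_{ik}=b_{ik}d_k\quad(k\leq n),\qquad \Omega_{ij}=0\quad(i,j>n).
\]
The \emph{upper cluster algebra} $U$ is the intersection of the Laurent polynomial rings over $\C$ of all clusters. In particular, frozen variables are inverted. We write $U_\Q$ and $U_{\F_p}$ for its analogs over $\Q$ and $\F_p$. Except in Example \ref{ex.five}, where it is proved, \emph{we always assume that $U$ is finitely generated}. We put $X=\Spec U$.
\end{notation}

A vector $v\in\Z^m$ with $\sum_iv_ib_{ik}=0$ for all $k\leq n$ defines a $\Z$-grading of $U$ in which $\deg x_i=v_i$ and all cluster variables are homogeneous \cite[Section 5.2]{GSV}. This applies whenever $\Omega v=0$. A grading is \emph{non-negative} if $U=\bigoplus_{l\geq0}U_l$, and \emph{trivial} if $U=U_0$.

\begin{definition}[The exponent cone]
Expand the elements of $U$ as Laurent polynomials in $x_1,\dots,x_m$. Let $\sigma\subseteq\R^m$ be the convex cone generated by all exponents that occur, and let
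\[
\cK=\{w\in\R^m:\langle w,a\rangle\geq0\text{ for all }a\in\sigma\}.
\]
\end{definition}

The exponents of a generating set of $U$ already generate $\sigma$, so both cones are rational polyhedral. Since $U$ contains the $x_i$ and the inverses of the frozen variables, we have $\cK\subseteq\R^n_{\geq0}\times\{0\}$. We identify $w\in\Z^m$ with the \emph{monomial valuation} that sends a Laurent polynomial to the minimum of $\langle w,a\rangle$ over its exponents $a$. This valuation has a center on $X$ exactly when $w\in\cK$.

We repeatedly use the following standard fact, which is \cite[Corollary 2.31 and Lemma 2.45]{KM} applied to a smooth toric compactification. The invariant volume form of a torus has order at least $-1$ at every divisorial valuation, with equality exactly at the monomial ones.

\begin{lemma}[{cf.\ \cite[Appendix]{BMRS}}]\label{lem.lc}
The variety $X$ is normal and every prime divisor on $X$ meets a cluster torus. The form $\omega=d\log x_1\wedge\dots\wedge d\log x_m$ generates the canonical module, and $X$ is log canonical. Its log canonical places are the primitive integral vectors of $\cK$, and the union of their centers is the non-rational locus of $X$.
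\end{lemma}

\begin{proof}
The ring $U$ is an intersection of normal domains. By the Laurent phenomenon, inverting a cluster gives the corresponding Laurent ring, so cluster tori are open in $X$. Any prime divisor on a normal affine variety is the only pole of some rational function. If the divisor missed all cluster tori, that function would lie in $U$, which is absurd.

A mutation changes $\omega$ only by a sign, so $\Div\omega=0$ on $X$. The discrepancy of a divisor over $X$ is therefore the order of $\omega$ along it, and the fact above applies. Finally, as $K_X$ is Cartier, $X$ is rational at a point if and only if it is canonical there \cite[Corollary 5.24]{KM}.
\end{proof}

Next we introduce the class
\[
\kappa=\sum_{i<j}\Omega_{ij}\{x_i,x_j\}\in K_2(\C(X)).
\]
Let $\nu$ be a discrete valuation, and put $w_i=\nu(x_i)$. The tame symbol $\partial_\nu\{f,g\}$ is the residue class of $\pm f^{\nu(g)}/g^{\nu(f)}$, so
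\begin{equation}\label{eq.tame}
\partial_\nu\kappa=\text{the residue class of }\pm x^{\Omega w}.
\end{equation}
The same formula holds for any nonzero elements $x_1,\dots,x_m$ of any discretely valued field.

\begin{lemma}[{cf.\ \cite[Section 6]{FG}}]\label{lem.unramified}
The tame symbol of $\kappa$ along every prime divisor of $X$ is a root of unity. The form $\eta=\sum_{i<j}\Omega_{ij}\,d\log x_i\wedge d\log x_j$ is regular on every cluster torus.
\end{lemma}

\begin{proof}
We work in $K_2\otimes\Q$, where symbols are alternating. Fix $k\leq n$, and put $M_\pm=\prod_ix_i^{[\pm b_{ik}]_+}$ and $y=M_+/M_-$. Then $\kappa=d_k\{y,x_k\}+\kappa_0$, where $\kappa_0$ does not involve $x_k$. Substituting $x_k=M_-(1+y)/x_k'$ and using $\{y,1+y\}=0$, we get
\[
\kappa=-d_k\{y,x_k'\}+d_k\{M_+,M_-\}+\kappa_0.
\]
By the rule for matrix mutation, the right side is the class attached to the mutated seed, plus symbols of two frozen variables. Inductively, $\kappa$ is a linear combination of symbols in the variables of any given cluster. These variables are units on their torus, so both claims follow from Lemma \ref{lem.lc}.
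\end{proof}

Our reciprocity law is the statement that residue maps in Milnor $K$-theory form a complex. We emphasize that it requires no regularity.

\begin{fact}[{\cite[Proposition 1]{Kato}}]\label{fact.gersten}
Let $O$ be a two-dimensional excellent normal local domain with fraction field $L$ and residue field $k$. For $j\geq2$, the composition
\[
K^M_j(L)\longrightarrow\bigoplus_{\operatorname{ht}\fq=1}K^M_{j-1}(k(\fq))\longrightarrow K^M_{j-2}(k)
\]
is zero. The second map takes residues at the closed points of the normalization of $O/\fq$ and then norms down to $k$.
\end{fact}

We finish by recording how $U$ behaves modulo $p$.

\begin{lemma}\label{lem.reduction}
There is a finitely generated $\Z[1/2]$-subalgebra $R\subseteq U$ such that $R\otimes\Q=U_\Q$, $R\otimes\C=U$, and $R/pR=U_{\F_p}$ for $p\gg0$.
\end{lemma}

\begin{proof}
Extension of scalars commutes with intersections of vector subspaces. Thus $U=U_\Q\otimes\C$, and $U_\Q$ is finitely generated. Choose generators whose expansions in the initial cluster have integer coefficients. Exchange binomials are primitive over $\Z[1/2]$, so by Gauss's lemma these generators have coefficients in $\Z[1/2]$ in every cluster.

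Choose finitely many clusters, including the initial one, whose tori meet all prime divisors of $X$. Let $R$ be generated by their variables, the inverses of the frozen variables, and the chosen generators. For $p\gg0$, the ring $R/pR$ is a normal domain, and the complement of the chosen tori in its spectrum has codimension at least two. Hence $R/pR$ is the intersection of the chosen Laurent rings over $\F_p$. By construction it is contained in all the other Laurent rings as well.
\end{proof}

\section{Gradings and depth}

The aim of this section is to find a grading in the relative interior of $\cK$ and then to relate it to local cohomology. We first isolate a single log canonical place.

\begin{lemma}\label{lem.extract}
Let $v\in\cK$ be a primitive integral vector, with center $W\subset X$. There is a projective birational morphism $\pi:X'\to X$ with $X'$ normal, such that $E=\pi^{-1}(W)$ is a $\Q$-Cartier prime divisor, $\ord_E=v$, and $\pi$ is an isomorphism outside $E$. Moreover, $\Div\omega=-E$ on $X'$, and $(X',E)$ is log canonical.
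\end{lemma}

\begin{proof}
Take a $\Q$-factorial dlt modification $(Z,D)\to X$ on which $v$ appears as a component $D_0$ of $D$ \cite[Section 1.4]{Kol}. Then $K_Z+D\sim0$. We apply \cite[Theorem 1.1]{Bir}, which says that if $(Z,B+A)$ is log canonical, $A\geq0$ is $\Q$-Cartier, $B\geq 0$, and $K_Z+B+A\sim_\Q0$ over $X$, then $(Z,B)$ has a good minimal model or a Mori fiber space over $X$. We take $A=D_0$ and $B=D-D_0$. There is no Mori fiber space because $Z\to X$ is birational. As $K_Z+B\sim-D_0$, the algebra
\[
\bigoplus_{l\geq0}\fa_l,\qquad \fa_l=\{f\in U:v(f)\geq l\},
\]
is finitely generated.

Choose $a>0$ with $\fa_{al}=\fa_a^l$ for all $l$, and let $X'$ be the blowup of $\fa_a$. All powers of $\fa_a$ are valuation ideals for $v$. Hence $X'$ is normal and $v$ is the only Rees valuation of $\fa_a$, by \cite[Theorem 10.1.6]{SH}. This gives the claims about $E$. The last assertion follows from Lemma \ref{lem.lc}.
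\end{proof}

In this situation $E$ is birational to the torus with character lattice $v^\perp\cap\Z^m$. Skew-symmetry puts $\Omega v$ in this lattice. We write
\[
f=x^{\Omega v}|_E\in\C(E)^*,
\]
so that $\partial_E\kappa=\pm f$. The function $f$ is constant if and only if $\Omega v=0$.

\begin{lemma}\label{lem.unit}
If $\Omega v\in\sigma$, then $f$ is a unit on the normalization $E^\nu$ of $E$. In particular, $f$ is algebraic over $\C(W)$.
\end{lemma}

\begin{proof}
Let $G$ be a prime divisor of $E$, and let $G_1,\dots,G_s$ be the prime divisors of $E^\nu$ above it. Apply Fact \ref{fact.gersten} to $\kappa$ and the local ring of $X'$ at $G$. By Lemma \ref{lem.unramified}, only $E$ contributes, and so
\begin{equation}\label{eq.branches}
\sum_i[\C(G_i):\C(G)]\ord_{G_i}f=0.
\end{equation}
If $s=1$, this gives $\ord_{G_1}f=0$.

Suppose that $s\geq2$, so that $E$ is not normal along $G$. The divisor of the residue of $\omega$ on $E^\nu$ is minus the different. Each $G_i$ has coefficient at least one in the different \cite[Proposition 4.5]{Kol}. But this residue is the invariant volume form of the torus birational to $E$. Therefore $\ord_{G_i}$ is a monomial valuation, given by a linear function $\ell$ on $v^\perp$.

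For $g\in U$, the regular function $g|_E$ is the part of $g$ whose exponents lie in $v^\perp$. So $\ell$ is non-negative on all such exponents. They generate the face $\sigma\cap v^\perp$, which contains $\Omega v$. Thus $\ord_{G_i}f\geq0$ for every $i$, and \eqref{eq.branches} forces equality.

This shows that $f$ is a unit. Since $E^\nu$ is proper over the affine variety $W$, the function $f$ is integral over $\cO(W)$.
\end{proof}

The following is the central step.

\begin{proposition}\label{prop.kernel}
If $v\in\cK$ is a primitive integral vector and $\Omega v\in\sigma$, then $\Omega v=0$.
\end{proposition}

\begin{proof}
We keep the notation above and show that $f$ is a root of unity.

\vskip3pt
{\bf Step 1: Reduction to a surface.} Let $r\geq2$ be the codimension of $W$ in $X$. Let $S\subseteq X'$ be the intersection of $r-2$ general very ample divisors. By Bertini's theorems, $S$ is a normal variety, $E_S=E\cap S$ is a $\Q$-Cartier prime divisor, and $(S,E_S)$ is log canonical. It follows that $S$ is klt along $E_S$. The map $E_S\to W$ is dominant with one-dimensional generic fiber.

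Restrict the $x_i$ to $S$, and continue to write $\kappa$ for the corresponding sum of symbols. The variety $S$ meets each component of each $\Div x_i$ generically transversally. So by \eqref{eq.tame} and Lemma \ref{lem.unramified}, the tame symbol of $\kappa$ along every prime divisor of $S$ other than $E_S$ is a root of unity.

Let $S\to\overline S\to X$ be the Stein factorization. Let $O$ be the strict henselization of $\overline S$ at the image of the generic point of $E_S$. It is a two-dimensional excellent normal local domain, with algebraically closed residue field $k$. Put $\Sigma=S\times_{\overline S}\Spec O$. The map $\Sigma\to\Spec O$ is projective and is an isomorphism over the punctured spectrum. Its closed fiber is supported on the preimage $C_1\cup\dots\cup C_s$ of $E_S$, where the $C_j$ are irreducible curves.

By Lemma \ref{lem.unit}, $f$ restricts on $C_j$ to a constant $f_j\in k^*$, which is a root of the minimal polynomial of $f$ over $\C(W)$. It therefore suffices to show that the $f_j$ are roots of unity.

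\vskip3pt
{\bf Step 2: Reciprocity.} Since $S$ is klt along $E_S$, the singularities of $\Sigma$ are rational. Hence there is an $a>0$ such that every $aC_l$ is Cartier \cite[Proposition 17.1]{Lip}. Choose a finite set $\Xi$ of closed points that meets every $C_j$ and contains
\begin{itemize}
\item the singular points of $\Sigma$ and of $\bigcup_jC_j$, and
\item the closed points of those components of the $\Div x_i$ that are not among the $C_j$.
\end{itemize}
Fix $l$. A Cartier divisor is principal near $\Xi$, so there is a rational function $t$ with
\[
\Div t=aC_l+H,\qquad \operatorname{Supp}H\cap\Xi=\emptyset.
\]
No $C_j$ is a component of $H$. We may thus write $H=\sum_\fq n_\fq H_\fq$, where $H_\fq$ is the curve corresponding to the height one prime $\fq$ of $O$.

Apply Fact \ref{fact.gersten} to $\{\kappa,t\}\in K_3^M$, working modulo torsion. If $n_\fq=0$, the residue at $\fq$ is $\pm\{\partial_\fq\kappa,t\}$, which is torsion. If $n_\fq\neq0$, all the $x_i$ are units at $\fq$. The residue is then $n_\fq$ times the restriction of $\kappa$ to $H_\fq$, up to a sign independent of $\fq$.

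In the latter case, the normalization of $O/\fq$ is a discrete valuation ring with residue field $k$, because $O$ is strictly henselian. Call its valuation $\nu$. Its center lies outside $\Xi$, and so on exactly one curve $C_j$. Near this center $x_i$ is a unit times $z^{v_i}$, where $z$ is an equation for $C_j$. Therefore $\nu(x_i)=(H_\fq\cdot C_j)\,v_i$, and \eqref{eq.tame} gives
\[
\partial_\nu(\kappa|_{H_\fq})=\pm f_j^{\,H_\fq\cdot C_j}.
\]
We conclude that $\prod_jf_j^{\,H\cdot C_j}$ is a root of unity.

\vskip3pt
{\bf Step 3: Negativity.} We have $H\cdot C_j=-aC_l\cdot C_j$. So in the $\Q$-vector space $k^*\otimes\Q$, written additively,
\[
\sum_j(C_l\cdot C_j)\,f_j=0\qquad\text{for every }l.
\]
The intersection matrix of the exceptional curves is negative definite. Hence every $f_j$ is torsion, as required.
\end{proof}

\begin{theorem}\label{thm.grading}
The relative interior of $\cK$ contains an integral vector $v$ with $\Omega v=0$. It defines a non-negative grading of $U$, which is trivial if and only if $\cK=0$. If $\cK\neq0$, then $V(U_+)$ is a log canonical center of $X$ and is contained in every other one.
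\end{theorem}

\begin{proof}
If $\cK=0$, take $v=0$. Otherwise, let $w_1,\dots,w_s$ be nonzero integral generators of $\cK$. The matrix $G_{ij}=\langle w_i,\Omega w_j\rangle$ is skew-symmetric. Tucker's theorem \cite{Tuc} states that for any such matrix there is a vector $t$ with
\[
t\geq0,\qquad Gt\geq0,\qquad t+Gt>0
\]
in every coordinate. As $G$ is rational, we may take $t$ rational.

Put $v=\sum_jt_jw_j$. This is nonzero, because $t\neq0$ and $\cK$ contains no line. After rescaling $t$, we may assume that $v$ is integral and primitive. The condition $Gt\geq0$ says that $\Omega v$ lies in the dual cone of $\cK$, which is $\sigma$. Proposition \ref{prop.kernel} now gives $\Omega v=0$. Hence $Gt=0$, so all $t_j$ are positive and $v$ is in the relative interior of $\cK$.

The grading defined by $v$ is non-negative because $v\in\cK$, and $V(U_+)$ is the center of $v$. Let $w\in\cK$ be integral, and suppose that $g\in U$ has $w(g)>0$. Then no exponent of $g$ lies in $\cK^\perp=\sigma\cap v^\perp$, so $g\in U_+$. Thus the center of $w$ contains $V(U_+)$.
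\end{proof}

From now on $U$ carries the grading of Theorem \ref{thm.grading}. The subring $U_0$ and the ideal $U_+$ do not depend on the choice of $v$. We next use Frobenius splittings to show that any failure of the Cohen-Macaulay property is visible at the prime $U_+$.

\begin{theorem}\label{thm.depth}
Put $\fp=U_+$. As $\fm$ ranges over the maximal ideals of $U$,
\[
\min_\fm\,\depth U_\fm=\dim U_0+\depth U_\fp.
\]
\end{theorem}

\begin{proof}
Write $U_\Q$ as a graded quotient of a polynomial ring $P$ in $N$ variables over $\Q$, and put $M^j=\Ext^j_P(U_\Q,P)$. By local duality and extension of scalars, the two sides of the formula are
\[
N-\max\{j:M^j\neq0\}\qquad\text{and}\qquad N-\max\{j:(M^j\otimes\C)_\fp\neq0\}.
\]
So it is enough to show that if $M^j\neq0$, then the homogeneous ideal $J=\Ann_{U_\Q}M^j$ is contained in $U_+$.

We claim that every $g\in J$ has constant term zero as a Laurent polynomial. Let $p\gg0$. By Lemma \ref{lem.reduction} and generic freeness, $g$ reduces to an element of the annihilator $J_p\subsetneq U_{\F_p}$ of the corresponding nonzero Ext module. By \cite[Section 3]{BMRS}, the $\F_p$-linear map
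\[
\varphi(x^a)=\begin{cases}x^{a/p}&\text{if }a\in p\Z^m,\\0&\text{otherwise}\end{cases}
\]
is a Frobenius splitting of $U_{\F_p}$. At each maximal ideal, local duality identifies $J_p$ with the annihilator of a local cohomology module of the local ring. Such an annihilator is preserved by every Frobenius splitting; see \cite[Section 2]{PS} and \cite[Theorem 4.1]{EH}. Hence $\varphi(g)\in J_p$. For large $p$, however, $\varphi(g)$ is just the constant term of $g$ modulo $p$. As $J_p$ is a proper ideal, this constant term vanishes modulo all large primes. The claim follows.

Now suppose that $J$ contains a nonzero element $g$ of degree zero. The exponents of elements of $U_0$ generate the cone $\sigma\cap v^\perp$, which is the linear space $\cK^\perp$. Taking a general linear combination of finitely many such elements, we find $h\in U_\Q$ whose Newton polytope is a neighborhood of $0$ in $\cK^\perp$. For $l\gg0$, the Newton polytope of $gh^l$ then contains $0$. By the theorem of Duistermaat and van der Kallen \cite{DK}, a complex Laurent polynomial with this property has a positive power with nonzero constant term. Since $gh^l\in J$, this contradicts the claim.
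\end{proof}

\section{Applications}

We now draw the conclusions stated in the introduction. Section \ref{ssec.aux} treats the geometry of $\Proj U$, and Section \ref{ssec.cons} contains the consequences and an example.

\subsection{Auxiliary results}\label{ssec.aux}

\begin{lemma}\label{lem.ray}
The non-rational locus of $X$ equals $V(U_+)$ if and only if $\cK$ is a ray.
\end{lemma}

\begin{proof}
If $\cK=0$, the non-rational locus is empty while $V(U_+)=X$. If $\cK$ is a ray, apply Lemma \ref{lem.lc}. Otherwise, let $w$ be the primitive generator of an extremal ray of $\cK$. The face $\sigma\cap w^\perp$ is strictly larger than $\cK^\perp$. So some homogeneous element of positive degree has an exponent in $w^\perp$, and the center of $w$ is strictly larger than $V(U_+)$.
\end{proof}

\emph{For the rest of this subsection, assume that $\cK$ is a ray}, with primitive generator $v$. Put $Y=\Proj U$ and $W=\Spec U_0$. The variety $Y$ contains the torus $Y^\circ$ with character lattice $v^\perp\cap\Z^m$. Let $\omega_Y$ be the invariant volume form of this torus. Since $\Omega v=0$, the form $\eta$ of Lemma \ref{lem.unramified} is the pullback of an invariant $2$-form $\eta_Y$ on $Y^\circ$.

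\begin{lemma}\label{lem.forms}
The variety $Y$ has canonical singularities, and $\Div\omega_Y=0$. The form $\eta_Y$ is regular on every resolution $\widetilde Y$ of $Y$.
\end{lemma}

\begin{proof}
A divisor over $Y$ along which $\omega_Y$ has a pole would be a nonzero monomial valuation that is non-negative on $U_0$. There is none, because the exponents of $U_0$ generate the whole space $v^\perp$ as a cone.

Let $G\subset Y$ be a prime divisor. Let $G'\subset X$ be the homogeneous prime divisor above it, with ramification index $e$. We have $\omega=\pm\omega_Y\wedge d\log t$ for a monomial $t$ of degree one, so
\[
0=\ord_{G'}\omega\geq e(\ord_G\omega_Y+1)-1.
\]
Thus $\ord_G\omega_Y=0$, which proves the first assertion.

The form $\eta_Y$ has at worst a logarithmic pole along $G$. Its residue pulls back to a nonzero multiple of the residue of $\eta$ along $G'$, which vanishes by Lemma \ref{lem.unramified}. So $\eta_Y$ is regular on the smooth locus of $Y$. On a klt variety, such a form extends to any resolution \cite[Theorem 1.4]{GKKP}.
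\end{proof}

\begin{lemma}\label{lem.fiber}
A general fiber $F$ of $\widetilde Y\to W$ is birational to an abelian variety. Its dimension $g$ satisfies $1\leq g\leq\frac12\rank\Omega$.
\end{lemma}

\begin{proof}
We take $\widetilde Y$ projective over $Y$ and isomorphic to it over $Y^\circ$. The ideal $U_+$ has height at least two. Hence $g\geq1$ and $H^0(Y,\cO_Y)=U_0$, so $F$ is connected. If $F$ lies over $w\in W$, it is a resolution of the fiber $Y_w$. By Lemma \ref{lem.forms}, $Y_w$ is canonical with trivial canonical class. So $F$ has Kodaira dimension zero.

We first show that $\eta_F=\eta_Y|_F$ vanishes. On $F^\circ=F\cap Y^\circ$, the class of $\eta_F/(2\pi i)^2$ is integral, and so the class of $\eta_F$ is real. Therefore $[\eta_F]-[\overline{\eta_F}]$ lies in the kernel of $H^2(F,\C)\to H^2(F^\circ,\C)$. This kernel is spanned by divisor classes, which have type $(1,1)$. The Hodge decomposition gives $\eta_F=0$.

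Consequently, for $\xi\in T_wW$, contracting $\eta_Y$ with local lifts of $\xi$ gives a well-defined holomorphic $1$-form $\alpha_\xi$ on $F$. We claim that these forms span the cotangent space of $F$ at each $y\in F^\circ$.

Let $\tau\in T_yF$ be killed by all $\alpha_\xi$. Then $\tau$ is in the kernel of $\eta_Y$. The lattice $\ker\Omega\cap\Z^m$ consists of gradings of $U$. It thus defines a torus $T$ acting compatibly on $Y$ and $W$, and the kernel of $\eta_Y$ at $y$ is the tangent space to the $T$-orbit. Choose an element of the Lie algebra of $T$ with value $\tau$ at $y$. As $\tau$ is vertical, this element lies in the Lie algebra of the stabilizer $T_w$. The fiber $Y_w$ is not ruled, so the torus $T_w^\circ$ acts trivially on it. Hence $\tau=0$, proving the claim.

The Albanese map of $F$ is therefore generically finite onto its image. In Kodaira dimension zero it is also surjective with connected fibers, by Kawamata \cite[Theorem 1]{Kaw}. So it is birational. Finally, $T_yF$ is isotropic for $\eta_Y$ and meets its kernel trivially, which gives $2g\leq\rank\Omega$.
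\end{proof}

\subsection{Consequences}\label{ssec.cons}

\begin{corollary}\label{cor.rational}
The following are equivalent.
\begin{enumerate}
\item $U$ has rational singularities.
\item $U$ has canonical singularities.
\item $U_{\F_p}$ is strongly $F$-regular for all $p\gg0$.
\item $U$ has no nontrivial non-negative grading.
\end{enumerate}
They hold if no nontrivial non-negative combination of the columns of $\widetilde B$ is zero.
\end{corollary}

\begin{proof}
By Lemma \ref{lem.lc}, both (a) and (b) say that $\cK=0$. A variety with Cartier canonical class is canonical if and only if its reductions modulo all large primes are strongly $F$-regular \cite{Hara,HW}. So (b) and (c) are equivalent by Lemma \ref{lem.reduction}. The degree vector of a nontrivial non-negative grading is a nonzero element of $\cK$, so (a) implies (d). The converse is Theorem \ref{thm.grading}.

If the conditions fail, the vector $v$ of that theorem is nonzero and lies in $\R_{\geq0}^n\times\{0\}$. The equation $\Omega v=0$ then reads $\sum_{k\leq n}b_{ik}d_kv_k=0$ for all $i$.
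\end{proof}

\begin{theorem}\label{thm.abelian}
Suppose that the non-rational locus of $U$ is exactly $V(U_+)$. Then the general fiber of $\Proj U\to\Spec U_0$ is birational to an abelian variety of dimension $g\geq1$, and
\[
\min_\fm\,\depth U_\fm=\dim U-g+1.
\]
In particular, $U$ is Cohen-Macaulay if and only if $g=1$.
\end{theorem}

\begin{proof}
The first statement combines Lemmas \ref{lem.ray} and \ref{lem.fiber}. Let $K$ be the fraction field of $U_0$, and let $Y_K$ be the generic fiber. The singularities of $Y$ are rational, so
\[
H^2_{U_+}(U\otimes_{U_0}K)_0\cong H^1(Y_K,\cO_{Y_K})
\]
has dimension $g>0$. Since $U$ is normal and $\fp=U_+$ has height $g+1\geq 2$, we get $\depth U_\fp=2$. Now apply Theorem \ref{thm.depth}, with $\dim U_0=\dim U-g-1$.
\end{proof}

Fibers of dimension greater than one do occur.

\begin{example}\label{ex.five}
Take five mutable variables indexed by $\Z/5$, and no frozen ones, with exchange relations
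\[
x_ix_i'=x_{i+1}^2x_{i-2}+x_{i-1}^2x_{i+2}.
\]
The exchange matrix is circulant. Its eigenvalues are $(\zeta-\zeta^{-1})(2-\zeta-\zeta^{-1})$ for $\zeta^5=1$, so it has rank four. Give each $x_i$ degree one, and put
\[
u_i=\frac{x_{i-1}x_{i+2}}{x_ix_{i+1}},\qquad H_1=\sum_iu_i,\qquad H_2=\sum_iu_iu_{i+2}=\sum_i\frac{x_i^2}{x_{i-1}x_{i+1}}.
\]
The functions $H_1$ and $H_2$ are the classical integrals of the periodic Volterra lattice, whose abelian surfaces are studied in \cite{FV}. We show that $U$ is the normalization $R$ of $R'=\C[x_0,\dots,x_4,H_1,H_2]$.

In $H_1$, the two terms with $x_i$ in the denominator add up to $x_i'/(x_{i-1}x_{i+1})$. In $H_2$, they add up to $x_i'/(x_{i-2}x_{i+2})$. Hence inverting all $x_j$ with $j\neq i$ in $R'$ gives the normal ring
\[
A_i=\C[x_i,x_i',x_j^{\pm1}:j\neq i].
\]
With $\Pi=x_0\cdots x_4$, direct expansion gives
\begin{gather*}
H_1\Pi=\sum_jx_{j-1}^2x_jx_{j+1}^2,\qquad H_2\Pi=\sum_jx_{j-2}x_j^3x_{j+2},\\
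\sum_jx_j^5=H_2\sum_jx_{j-1}x_j^3x_{j+1}-H_1\sum_jx_{j-2}^2x_jx_{j+2}^2+5\Pi.
\end{gather*}
If two of the $x_i$ vanish at a point of $\Spec R'$, the first two equations show that a third one does. The last equation then gives $\sum_jx_j^5=0$. Such points therefore form a set of dimension at most three. It follows that $R=\bigcap_iA_i$, which is the upper bound of the seed \cite[Lemma 4.1]{BFZ}. In particular, $U\subseteq R$.

The ring $R$ is non-negatively graded, and $R_0$ is finite over $\C[H_1,H_2]$. So in every cluster at least three variables have positive degree. The degree vector of a cluster spans the kernel of its exchange matrix, since rank is invariant under mutation \cite[Lemma 3.2]{BFZ}. Thus no two columns of that matrix are proportional, and every seed is coprime \cite[Lemma 3.1]{BFZ}. By \cite[Corollary 1.7]{BFZ}, $U=R$. So $U$ is finitely generated.

The exponents of the $u_i$ span the hyperplane of degree zero and add up to zero. Hence $\sigma$ is a half-space and $\cK$ is a ray. We have $g=4-\dim U_0\geq2$, and Lemma \ref{lem.fiber} gives $g=2$. By Theorem \ref{thm.abelian}, this five-dimensional ring has minimal depth four.
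\end{example}

\begin{question}
When $\dim\cK\geq2$, can $\depth U_{U_+}$ be computed from $\cK$ and the dimensions of the centers of its faces?
\end{question}

\begin{question}
Does Theorem \ref{thm.grading} hold for a finitely generated upper cluster algebra over a field of any characteristic? Our proof uses the minimal model program, through Lemma \ref{lem.extract}.
\end{question}

\end{document}
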